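# Consistency of P-time event graphs has an elementary polynomial-time test

Claude

*Autonomous unpublished manuscript*

**Abstract.** A P-time event graph describes a repetitive process whose operations are subject to time windows. It is consistent if the process can run forever without missing a window. Zorzenon and Raisch proved that, with the initial marking written in unary, consistency can be decided in strongly polynomial time, and so can the presence of infinite-weight paths in $\mathbb N$-periodic graphs. We give a short, self-contained proof of both results. A formula assigns a candidate period to each transition. Either these periods yield a trajectory, or repeating at most two circuits shows that no trajectory exists.

## 1. Introduction

A part in an electroplating line must stay in each bath long enough to be treated, but not so long that it is spoiled. P-time event graphs (P-TEGs), a subclass of the P-time Petri nets of Khansa et al. (1996), model cyclic processes of this kind. The first thing to ask of such a model is whether it is *consistent*, that is, whether it can run forever within its time windows. This amounts to deciding whether an infinite system of linear inequalities is solvable.

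Several solutions are known. Lee and Park (2005), for strongly connected nets, and Munier Kordon (2011), in general, gave necessary and sufficient conditions for consistency. They showed that a consistent net has a trajectory in which each transition fires with its own fixed period. Munier Kordon's algorithm uses linear programming and is weakly polynomial (see the account in Zorzenon and Raisch, 2025, Section 1.1). In program verification, Bozga et al. (2014) obtained a polynomial-time termination test for integer loops defined by inequalities of the same type.

Zorzenon and Raisch (2023) proved the strongly polynomial bound $\mathcal O(n^6)$ for nets with $n$ transitions and at most one initial token per place. Their proof has two difficult steps. The first extracts at most two circuits of length at most $n$ from an $\infty$-weight path in an infinite graph, using path decompositions, well partial orders and Diophantine systems. The second builds a trajectory from the Kleene star of an infinite matrix when no such path exists. Zorzenon and Raisch (2025) lowered the bound to $\mathcal O(n^5)$ by extending a theorem of Gallai (1958) to infinite graphs and deciding the convergence of a matrix sequence due to Declerck (2011).

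In this paper, we prove the bound $\mathcal O(n^5)$ without any of these tools and without linear programming. The periods can be written down from the circuits of length at most $n$ before one knows whether the net is consistent. This places four statements on a single cycle of easy implications, which replaces both difficult steps. The algorithm then only has to fill in one table. Section 2 contains this argument, together with a remark lowering the bound to $\mathcal O(n^4)$. Section 3 translates it to P-TEGs.

Our contribution is the proof, and its ingredients have a history. In Lemma 4, the existence of periodic solutions and the role of circuit ratios are due to Lee, Park and Munier Kordon. Condition (c) restates the criterion of Zorzenon and Raisch (2023), and the step (b) ⇒ (c) is the easy half of their argument. Formula (2) is modeled on the cycle-time vector of a reducible max-plus system (Heidergott et al., 2006). Obtaining a schedule from heaviest paths in a reweighted graph is classical (Gallai, 1958; Reiter, 1968). No result from these works is assumed below.

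**Notation.** We write $\mathbb N=\{1,2,\ldots\}$, $\mathbb Q_{\max}=\mathbb Q\cup\{-\infty\}$, and $[\![a,b]\!]$ for the set of integers from $a$ to $b$.

## 2. $\infty$-weight paths and periodic solutions

We begin with the graphs and the decision problem of Zorzenon and Raisch (2023).

**Definition 1 (Static graph).** Let $M_{-1},M_0,M_{+1}\in\mathbb Q_{\max}^{n\times n}$. Their *static graph* $G$ has node set $[\![1,n]\!]$. Each finite entry $(M_s)_{ji}$ gives an arc $e=(i,j,s)$ from $i$ to $j$, with *shift* $s$ and *weight* $w(e)=(M_s)_{ji}$. ◊

**Definition 2 ($\mathbb N$-periodic graph).** The graph $G_{\mathbb N}$ has a node $(i,k)$ for each $i\in[\![1,n]\!]$ and each *level* $k\in\mathbb N$. Each arc $e=(i,j,s)$ of $G$ gives an arc of weight $w(e)$ from $(i,k)$ to $(j,k+s)$ whenever $k,k+s\in\mathbb N$. ◊

**Example 3.** We borrow the running example of Zorzenon and Raisch (2023), in which $n=2$. Node 1 has loops of shifts $+1$ and $-1$, with weights $\beta\ge0$ and $\alpha\le0$ respectively. Node 2 has loops of shifts $+1$ and $-1$, with weights $2$ and $-3$. An arc of shift $0$ and weight $0$ leads from node 1 to node 2. ◊

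Paths may be empty and may repeat nodes and arcs. The weight $w(p)$ and shift $s(p)$ of a path $p$ are the sums over its arcs. A *circuit at $j$* is a path from $j$ to $j$. Juxtaposition denotes concatenation, and $q^h$ is the circuit $q$ traversed $h$ times. A path is *short* if it has at most $n$ arcs. We write $i\rightsquigarrow j$ if $G$ has a path, and hence a short path, from $i$ to $j$. In particular, $j\rightsquigarrow j$.

The graph $G_{\mathbb N}$ *contains an $\infty$-weight path* if it has an infinite sequence of paths with a common start node, a common end node, and strictly increasing weights. Since the arc weights have a common denominator, the weights of such a sequence tend to $+\infty$.

$\infty$-WEIGHT $\mathbb N$-PATH
**Instance:** $M_{-1},M_0,M_{+1}\in\mathbb Q_{\max}^{n\times n}$.
**Question:** Is there an $\infty$-weight path in $G_{\mathbb N}$?

We study this problem together with the following system in rational unknowns $x_i(k)$:

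$$
x_j(k+s)\ \ge\ x_i(k)+w(e)\qquad\text{for all arcs } e=(i,j,s)\text{ and all }k\text{ with }k,\,k+s\in\mathbb N. \tag{1}
$$

### 2.1 A formula for the periods

For $j\in[\![1,n]\!]$ and $s\in[\![-n,n]\!]$, let $c_j(s)$ be the largest weight of a short circuit at $j$ with shift $s$, or $-\infty$ if there is none. Let $K=\max_{j,s}c_j(s)$. Because of the empty circuits, $K\ge0$. Define

$$
\lambda_j=\max\Big(\{-K\}\cup\Big\{\frac{c_i(s)}{s}\ \Big|\ i\rightsquigarrow j,\ s\in[\![1,n]\!]\Big\}\Big). \tag{2}
$$

The term $-K$ keeps $\lambda_j$ finite when no circuit of positive shift lies upstream of $j$.

**Lemma 4.** The following statements are equivalent.

- (a) System (1) has a solution.
- (b) $G_{\mathbb N}$ contains no $\infty$-weight path.
- (c) $c_j(s)\le s\lambda_j$ for all $j\in[\![1,n]\!]$ and $s\in[\![-n,n]\!]$.
- (d) System (1) has a solution of the form $x_j(k)=u_j+k\lambda_j$. □

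**Proof.** "(a) ⇒ (b)": summing (1) along a path from $(i,k)$ to $(j,k')$ bounds its weight by $x_j(k')-x_i(k)$.

"(b) ⇒ (c)": suppose that a short circuit $q$ at $j$ has $w(q)>s(q)\lambda_j$. By (2), $s(q)\le0$. If $s(q)=0$, then following $q$ from $(j,n+1)$ gives a circuit of positive weight in $G_{\mathbb N}$, and repeating it contradicts (b).

So let $s(q)=-b<0$. Then $\lambda_j>-w(q)/b\ge-K$. By (2), there is a short circuit $r$ at some node $i\rightsquigarrow j$ with shift $a>0$ and weight $a\lambda_j$. Take a short path $p$ from $i$ to $j$. For $h\in\mathbb N$, the path $p_h=r^{hb}\,p\,q^{ha}$ satisfies

$$
s(p_h)=s(p),\qquad w(p_h)=w(p)+ha\,\big(b\lambda_j+w(q)\big),
$$

and $b\lambda_j+w(q)>0$. Follow $p_h$ from $(i,2n+1)$. The copies of $r$ raise the level, and the copies of $q$ lower it to the final value $2n+1+s(p)\ge n+1$. Thus each factor $r$, $p$ or $q$ starts above level $n$ and, being short, stays in $G_{\mathbb N}$. We obtain paths of increasing weight between two fixed nodes, contradicting (b).

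"(c) ⇒ (d)": for each arc $e=(i,j,s)$, every node that reaches $i$ also reaches $j$, so $\lambda_i\le\lambda_j$. In particular, $\lambda$ is constant along each circuit. Give $e$ the new weight

$$
\tilde w(e)=w(e)-s\lambda_j .
$$

By (c), a short circuit $q$ at $j$ has $\tilde w(q)=w(q)-s(q)\lambda_j\le0$. Any path with at least $n$ arcs contains a nonempty short circuit, whose deletion does not decrease $\tilde w$. Hence

$$
u_j=\max\{\tilde w(p)\mid p\text{ is a path of }G\text{ ending in }j\}
$$

exists and is rational. Appending $e$ to a maximizing path for $i$ gives $u_j\ge u_i+\tilde w(e)$. Therefore, for $k\in\mathbb N$,

$$
u_j+(k+s)\lambda_j\ \ge\ u_i+w(e)+k\lambda_j\ \ge\ (u_i+k\lambda_i)+w(e),
$$

which is (1).

"(d) ⇒ (a)" is immediate. ■

### 2.2 The algorithm

**Theorem 5.** Both $\infty$-WEIGHT $\mathbb N$-PATH and the solvability of (1) can be decided in strongly polynomial time $\mathcal O(n^5)$. □

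**Proof.** By Lemma 4, it suffices to test (c). For $\ell\in[\![0,n]\!]$, let $W_\ell(i,j,s)$ be the largest weight of a path of $G$ from $i$ to $j$ with $\ell$ arcs and shift $s$. It is $-\infty$ if there is no such path, in particular if $|s|>n$. The only finite values of $W_0$ are $W_0(i,i,0)=0$, and splitting off the last arc gives

$$
W_{\ell+1}(i,j,s)=\max_{e=(v,j,t)}\big(W_\ell(i,v,s-t)+w(e)\big). \tag{3}
$$

The table has $\mathcal O(n^4)$ entries, each a maximum over at most $3n$ arcs, so it is filled in time $\mathcal O(n^5)$. We have $c_j(s)=\max_\ell W_\ell(j,j,s)$, and $i\rightsquigarrow j$ exactly when some $W_\ell(i,j,s)$ is finite. Once these are read off, evaluating (2) and testing (c) take $\mathcal O(n^3)$ operations.

Every finite number computed is a sum of at most $n$ input weights, possibly multiplied by a ratio of integers from $[\![-n,n]\!]$. Its encoding length is thus polynomial in that of the input. ■

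**Example 6.** In Example 3, formula (2) gives $\lambda_1=\beta$ and $\lambda_2=\max(\beta,2)$. Condition (c) reduces to $\alpha+\beta\le0$ at node 1 and to $\beta\le3$ at node 2. For $(\alpha,\beta)=(-5,4)$, the second inequality fails. The corresponding path $p_h$ climbs $h$ levels at node 1, descends $h$ levels at node 2, and has weight $h$. ◊

**Remark 7.** The bound drops to $\mathcal O(n^4)$ if, as in Karp (1978), one looks only at heaviest paths with exactly $n$ arcs. Nothing else in the paper depends on this.

Compute $\rightsquigarrow$ by graph search in time $\mathcal O(n^3)$, and let $G'$ consist of the arcs of $G$ that lie on circuits. For each $j$ and $s$, select a heaviest path of $G'$ with $n$ arcs, shift $s$ and end node $j$, if there is one. The start node is free, so (3) loses the index $i$ and takes time $\mathcal O(n^4)$. Pick one nonempty circuit inside each selected path. Now define $c_j(s)$, and from it $K$ and $\lambda_j$, using only these $\mathcal O(n^2)$ circuits and the empty ones.

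Lemma 4 remains true. The only point needing a new argument is that (c) excludes circuits with $\tilde w>0$. Since $\lambda$ is constant along the paths of $G'$, such a path $p$ ending in $j$ has $\tilde w(p)=w(p)-s(p)\lambda_j$. If $p$ has $n$ arcs, replace it by the selected path with the same shift and end node, and delete the picked circuit. The result is shorter, still ends in $j$, and by (c) has no smaller $\tilde w$. Applying this repeatedly to the first $n$ arcs of longer paths shows that $\tilde w$ is bounded above on the paths of $G'$. As $G'$ contains every circuit of $G$, no circuit has $\tilde w>0$. ◊

## 3. Consistency of P-time event graphs

It remains to recognize the dynamics of a P-TEG as an instance of (1).

### 3.1 The model and its dynamics

**Definition 8 (P-time event graph).** A P-TEG consists of finite sets $\mathcal T$ of transitions and $\mathcal P$ of places. Each place $\pi$ leads from one transition to one transition. It initially holds $m(\pi)\ge0$ tokens and has a time window with bounds $\tau^-_\pi\in\mathbb Q_{\ge0}$ and $\tau^+_\pi\in\mathbb Q_{\ge0}\cup\{\infty\}$. ◊

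Let $x_i(k)\in\mathbb Q$ be the time of the $k$-th firing of transition $t_i$. If $\pi$ leads from $t_i$ to $t_j$, the token that this firing puts into $\pi$ is removed by firing number $k+m(\pi)$ of $t_j$. The P-TEG is *consistent* if the firing times can be chosen so that

$$
\tau^-_\pi\ \le\ x_j(k+m(\pi))-x_i(k)\ \le\ \tau^+_\pi,\qquad x_i(k)\le x_i(k+1) \tag{4}
$$

for all places, all transitions and all $k\in\mathbb N$. As in Zorzenon and Raisch (2023), the initial conditions are *loose*: no arrival times are prescribed for the initial tokens.

**Remark 9.** We may assume $m(\pi)\le1$, by a standard transformation (cf. Amari et al., 2005). Suppose that $\pi$ leads from $t_i$ to $t_j$ and holds $\mu\ge2$ tokens. Replace it by a chain of $\mu$ places with one token each, passing through $\mu-1$ new transitions. The first place keeps the window of $\pi$, and the others get $[0,0]$. By (4), the $k$-th firing times of the new transitions are forced to be $x_j(k+\mu-1),\ldots,x_j(k+1)$. These are nondecreasing in $k$ whenever $x_j$ is, and the first place imposes exactly the original constraint. Consistency is therefore unchanged. The resulting net has

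$$
n=|\mathcal T|+\sum_{\pi\in\mathcal P}\max(0,m(\pi)-1) \tag{5}
$$

transitions, which is linear in the input size if the marking is written in unary. ◊

### 3.2 Deciding consistency

P-TEG CONSISTENCY
**Instance:** A P-TEG with its initial marking written in unary.
**Question:** Does (4) have a solution?

**Theorem 10.** P-TEG CONSISTENCY can be decided in strongly polynomial time. After reading the input, $\mathcal O(n^5)$ operations suffice, with $n$ as in (5). □

**Proof.** Apply Remark 9 and form a static graph on the transitions. A place $\pi$ from $t_i$ to $t_j$ contributes the arc $(i,j,m(\pi))$ of weight $\tau^-_\pi$ and, if $\tau^+_\pi<\infty$, the arc $(j,i,-m(\pi))$ of weight $-\tau^+_\pi$. A transition $t_i$ contributes the loop $(i,i,+1)$ of weight $0$. Among arcs with the same start node, end node and shift, keep only the heaviest. For this graph, (1) is equivalent to (4), and Theorem 5 applies. ■

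**Example 11.** Take two transitions and an empty place from $t_1$ to $t_2$ with window $[0,\infty)$. Give $t_1$ and $t_2$ self-loop places holding one token each, with windows $[\beta,-\alpha]$ and $[2,3]$ respectively. The static graph is that of Example 3. By Example 6, the net is consistent exactly when $\beta\le\min(-\alpha,3)$. For $(\alpha,\beta)=(-1,1)$, the proof of Lemma 4 gives $u_1=u_2=0$ and the trajectory $x_1(k)=k$, $x_2(k)=2k$. ◊

## 4. Conclusions

Consistency of a P-TEG and the absence of $\infty$-weight paths in an $\mathbb N$-periodic graph both come down to the inequalities $c_j(s)\le s\lambda_j$. If one of them fails, repeating at most two circuits gives paths of unbounded weight. If all hold, heaviest paths in a graph with $n$ nodes give a periodic trajectory. The test takes strongly polynomial time $\mathcal O(n^5)$, or $\mathcal O(n^4)$ with Remark 7, which in particular proves the $\mathcal O(n^6)$ bound of Zorzenon and Raisch (2023).

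The argument does not cover the later extension to strict initial conditions (Zorzenon and Raisch, 2025), under which a consistent net need not have a periodic trajectory. We leave open whether that case has an equally short proof.
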